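\documentclass[reqno,a4paper]{amsart}
\renewcommand{\paragraph}{\subsubsection*}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\seq}[1]{\langle #1\rangle_{n=0}^{\infty}}

\begin{document}

\title[Nested Sums with Quadratic Poles]{The Skolem Problem for Nested Sums with Quadratic Poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

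\begin{abstract}
Nested sums are the sequences obtained from rational functions and periodic sequences by addition, multiplication, and indefinite summation. They include the harmonic numbers, and they satisfy linear recurrences with polynomial coefficients, whose order can be arbitrarily large.

We study the Skolem Problem for such sequences, which asks whether some term is zero. An approach by asymptotics runs into open questions about multiple zeta values and related constants. We prove unconditionally that the problem is (i)~solvable in polynomial time for linear combinations of generalised harmonic sums with polynomial coefficients, and (ii)~decidable for all nested sums whose poles lie in one quadratic field. In both cases we can also determine which terms are integers. The proofs locate a large prime in the denominator of each late term. For~(ii) they use a formula for the second $p$-adic digit of $\sqrt{\beta}$ at primes $p=t^2-\beta b^2$ with $b$ small.
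\end{abstract}

\maketitle

\section{Introduction}

\paragraph{Background and Motivation}
Few questions about a recurrence are easier to state than the \emph{Skolem Problem}: does the sequence that it defines have a zero term? For \emph{C-finite} sequences, whose recurrences have constant coefficients, there are algorithms up to order four~\cite{MST84,Ver85} and conditional algorithms in higher order~\cite{BLNOPW22,LOW26}. Much less is known for \emph{P-finite} sequences, where the coefficients are polynomials in the index. Decidability is open in this setting (see~\cite{Hag26}), and even in order two only special cases have been resolved~\cite{NOW21,NPSW22,KNSW23}.

The subject of this paper is the class of P-finite sequences that arise from rational functions by repeated summation. Typical \emph{nested sums} are
\begin{equation}\label{eq:examples}
H_n=\sum_{k=1}^n\frac1k,\qquad
\sum_{k=1}^n\frac{(-1)^kH_k^2}{2k+1},\qquad
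\sum_{k=1}^n\frac{H_{k-1}}{k^2+1}.
\end{equation}
Such expressions are the usual output of symbolic summation~\cite{Karr81,Sch13} and occur throughout the analysis of algorithms and perturbative quantum field theory~\cite{MUW02,ABS11}. Summation algorithms can tell whether a nested sum vanishes for all large~$n$. They do not tell whether it vanishes for some~$n$, although this is what one must know in order to divide by it.

It is natural to try asymptotics. On each of finitely many residue classes, a real nested sum is eventually zero or eventually of one sign. To find the point where the sign settles, one would identify the first non-zero term of an asymptotic expansion. The coefficients of that expansion, however, involve multiple zeta values and the values of series such as $\sum_k 1/(k^3+k)$. For instance, the sequence $\sum_{k\le n}(H_{k-1}/k^2-1/k^3)$ tends to zero because of Euler's identity $\zeta(2,1)=\zeta(3)$. No procedure is known that provably detects every identity of this kind. The arguments below make no use of these constants.

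\paragraph{Contributions}
We show that, apart from evident exceptions, every term beyond a computable threshold has a large prime in its denominator. Such a term is neither zero nor an integer. There are two main results.
\begin{itemize}
\item For linear combinations of generalised harmonic sums with polynomial coefficients, the zero terms and the integer terms can be found in polynomial time (Theorem~\ref{thm:harmonic}).
\item For nested sums of any depth whose poles lie in one quadratic field, the zero terms and the integer terms can be found effectively. In particular, the Skolem Problem is decidable (Theorem~\ref{thm:quadratic} and Corollary~\ref{cor:skolem}).
\end{itemize}
The second result covers every polynomial expression in the sums~\eqref{eq:examples}, and all nested sums with rational poles. It applies to every coordinate of a system $\mathbf y_{n+1}=A(n)\mathbf y_n$ in which $A$ is a unitriangular matrix of rational functions over a quadratic field, with poles in that field. We know of no earlier algorithm even for polynomial expressions in $n$ and the sums $\sum_{k\le n}k^{-s}$.

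Both proofs examine the $n$th term at primes $p$ that are a fixed fraction of~$n$. Only boundedly many summands contribute to the pole of highest order at~$p$, and the task is to show that their contributions do not cancel. In the first case, their total is congruent to a number that does not depend on~$p$, and this number is too small to be divisible by all the primes in question. In the second case, the total is a rational function of $n$ and the \emph{second} $p$-adic digit of a square root $\sqrt\beta$, which does depend on~$p$. The key observation is that, among primes $p=t^2-\beta b^2$ with $b$ small, many have second digits that are reductions of one and the same algebraic number of small height. This lets us argue by size once more (Theorem~\ref{thm:digits}).

Our results do not settle the Skolem Problem for general P-finite sequences, or for nested sums with poles of higher degree.

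\paragraph{Related Work}
The closest decidability results concern the Membership Problem for hypergeometric sequences. Nosan et al.~\cite{NPSW22} treat rational parameters, and Kenison et al.~\cite{KNSW23} treat parameters that are integers of a quadratic field. We use their technique of certifying each late term by a prime that depends on its index. As in~\cite{KNSW23}, we also record the order in which quadratic irrationals fall modulo that prime. For a product, this order determines the valuation of the term. For a sum it does not, because poles may cancel. Other decidability results for P-finite sequences of order two appear in~\cite{NOW21}, and a Skolem--Mahler--Lech theorem for a class of P-finite sequences is proved in~\cite{BBY12}.

Proofs that particular sums are not integers go back to Theisinger~\cite{The15}. The elementary symmetric functions of $1,1/2,\dots,1/n$ are treated in~\cite{EN46,CT12}, and multiple harmonic sums in~\cite{HHT17}. These works also use primes comparable with~$n$. They list all exceptions for a specific family of positive sums, whereas we allow arbitrary combinations. The congruence in Lemma~\ref{lem:fermat} is classical for $H_n$; see~\cite{Boyd94}.

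Nested sums form a subclass of the d'Alembertian sequences~\cite{AP94}. The normal form of Proposition~\ref{prop:standard} and the independence argument in Lemma~\ref{lem:nonvanishing} follow standard lines in summation theory~\cite{Karr81,ABS11,AS18,CS12}. Lemma~\ref{lem:run} is related to the zeroness bounds for P-finite automata in~\cite{BCSW24}. The description of the roots of a quadratic congruence by representations of the modulus is also classical, and underlies~\cite{Hoo63,DFI95}. We carry it one digit further.

\paragraph{Structure}
Section~\ref{sec:prelim} defines nested sums, gives their standard form, and states the two prime number theorems that we need. Section~\ref{sec:digits} studies second digits of square roots. We prove Theorem~\ref{thm:harmonic} in Section~\ref{sec:harmonic} and Theorem~\ref{thm:quadratic} in Section~\ref{sec:quadratic}, each with a worked example. Section~\ref{sec:discussion} describes what remains open, and the appendix contains the reduction to standard form.

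\section{Preliminaries}\label{sec:prelim}

Throughout, $\N=\{0,1,2,\dots\}$, and $\II\{P\}$ is $1$ if $P$ holds and $0$ otherwise. We let $\beta\neq1$ be a square-free integer and put $\theta=\sqrt\beta\in\mathbb C$ and $\K=\Q(\theta)$. The ring of integers $\OO$ of $\K$ satisfies $2\OO\subseteq\Z[\theta]\subseteq\OO$. The norm from $\K$ to $\Q$ is written $\Nm$.

\paragraph{Nested Sums}
The \emph{nested sums over $\K$} form the smallest class of sequences in $\K$ that
\begin{enumerate}
\item[(N1)] contains $\seq{R(n)}$ for each $R\in\K(x)$ whose poles all lie in $\K\setminus\N$;
\item[(N2)] contains the periodic sequences;
\item[(N3)] is closed under termwise addition and multiplication;
\item[(N4)] contains $\seq{\sum_{k=0}^{n-1}u_k}$ whenever it contains $\seq{u_n}$.
\end{enumerate}
All of them are P-finite, by the usual closure properties~\cite{Sta80}. An algorithm receives a nested sum as the integer $\beta$ together with an expression built from these rules.

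Fix a modulus $N\ge1$. A \emph{letter} is a triple $\ell=(r,a,s)$ with $r\in\Z/N\Z$, $a\in\Z$, and $s\ge1$ an integer. It stands for the summand
\[
f_\ell(k):=\frac{\II\{k\equiv r \bmod N\}}{(k-a\theta)^s}\qquad(k\ge1).
\]
A \emph{word} $w=\ell_1\cdots\ell_d$, with $\ell_i=(r_i,a_i,s_i)$, has \emph{length} $d$ and \emph{weight} $|w|:=s_1+\dots+s_d$. We put
\[
Z_w(n):=\sum_{n\ge k_1>\dots>k_d\ge1}f_{\ell_1}(k_1)\cdots f_{\ell_d}(k_d),
\]
with $Z_\varepsilon(n):=1$ for the empty word $\varepsilon$. A sequence is in \emph{standard form} if it is given as
\begin{equation}\label{eq:standard}
U_n=\sum_{w\in\mathcal W}c_w(n)Z_w(n),
\end{equation}
where $\mathcal W$ is a finite set of words and each $c_w\in\Z[\theta][x]$ is non-zero. Its \emph{weight} is the largest weight of a word in $\mathcal W$, or $0$ if $\mathcal W$ is empty. The following reduction is proved in Appendix~\ref{app:standard}.

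\begin{proposition}\label{prop:standard}
Given a nested sum $\seq{u_n}$ over $\K$, one can compute integers $D,E,n_0\ge1$ with the following property. For each residue $e$ modulo $E$ one can compute a non-zero $c\in\Z[\theta][x]$ and a sequence $\seq{U_n}$ in standard form, with modulus $N=DE$, such that
\[
c(Dn)\,u_n=U_{Dn}\qquad\text{for all $n>n_0$ with $n\equiv e\pmod E$.}
\]
\end{proposition}

\paragraph{Valuations}
We write $v_p$ for the valuation on $\Q$ at a prime $p$, and $v_\pp$ for the valuation on $\K$ at a prime ideal $\pp$ of $\OO$, with $v_\pp(0)=\infty$. An element is \emph{$\pp$-integral} if its valuation is non-negative, and a \emph{$\pp$-unit} if its valuation is zero. The notation $y\equiv z\pmod\pp$ means that $y$ and $z$ are $\pp$-integral and $v_\pp(y-z)>0$. The same conventions apply to~$p$.

\paragraph{Primes in intervals and rectangles}
The first estimate is a weak form of Huxley's theorem~\cite{Hux72}.

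\begin{theorem}\label{thm:huxley}
There is an absolute constant $x_0$ such that, for $x\ge x_0$ and $x^{3/5}\le y\le x/2$, we have $\sum_{x-y<p\le x}\log p\ge y/2$.
\end{theorem}

The second is a special case of Mitsui's prime number theorem~\cite{Mit56}, which refines work of Hecke~\cite{Hec20}. See~\cite{Kai22} for a modern account, in which the region is any convex set.

\begin{theorem}\label{thm:mitsui}
Let $M\ge1$. There are constants $c_1,c_2>0$ such that, for all $z\ge2$ and every rectangle $\Omega\subseteq[-z,z]^2$,
\[
\sum_\pi\log|\Nm(\pi)|=c_1\operatorname{area}(\Omega)+O\bigl(z^2e^{-c_2\sqrt{\log z}}\bigr).
\]
The sum is over prime elements $\pi=t+b\theta$ of $\OO$ with $\pi\equiv1\pmod{M\OO}$ and $(t,b)\in\Omega$. All constants depend only on $\beta$ and $M$.
\end{theorem}

The constants are effectively computable from $\beta$ and $M$. Indeed, the theorem rests on the classical zero-free region for Hecke $L$-functions, in which the only possible exception is a real zero attached to a real character. For given $\beta$ and $M$ there are finitely many real characters, and the class number formula keeps their zeros an effective distance from~$1$. We need no uniformity in $M$, so Siegel's theorem plays no part.

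\section{Second Digits of Square Roots}\label{sec:digits}

Fix $\beta$ and $N$. Call a prime ideal $\pp$ of $\OO$ \emph{admissible} if its norm is a rational prime $p$ with $p\equiv1\pmod N$ and $p\nmid2\beta$. In that case $v_\pp(p)=1$ and $\OO/\pp=\Z/p\Z$. There is a unique integer $\nu$ with
\begin{equation}\label{eq:nu}
0\le\nu<Np,\qquad \nu\equiv0\pmod N,\qquad \nu\equiv\theta\pmod\pp,
\end{equation}
and the number
\[
\tau_\pp:=\frac{\nu-\theta}{p}
\]
is $\pp$-integral. When $N=1$, the first two $p$-adic digits of $\theta$ are $\nu$ and the residue of $-\tau_\pp$. The aim of this section is to show that no fixed polynomial relation links $n$ and $\tau_\pp$ modulo all the primes of size comparable with~$n$.

\begin{theorem}\label{thm:digits}
Let $F\in\Z[\theta][X,T]$ be non-zero and let $0<\kappa_1<\kappa_2$ be rational. One can compute a bound $B$ such that, for every integer $n>B$, some admissible prime ideal $\pp$ has norm $p\in(\kappa_1n,\kappa_2n)$ and satisfies $v_\pp(F(n,\tau_\pp))=0$.
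\end{theorem}

\subsection{A formula for the second digit}
For positive integers $b$ and $h$, define
\[
\tau_{b,h}:=\frac hb+\frac{\theta}{2\beta b^2}\in\K .
\]
Distinct pairs $(b,h)$ give distinct numbers, since the coefficient of $\theta$ determines~$b$.

\begin{lemma}\label{lem:digit}
Let $t$ and $b$ be positive integers such that $p=t^2-\beta b^2$ is prime, $t\le p$, and $\pp=(t+b\theta)$ is admissible. Then $\tau_\pp\equiv\tau_{b,h}\pmod\pp$ for some $h\in\{1,\dots,Nb\}$.
\end{lemma}

\begin{proof}
We have $p\nmid b$, as otherwise $p$ would divide $t$ and $p^2$ would divide $t^2-\beta b^2$. Since $b\nu+t\equiv b\theta+t\equiv0\pmod\pp$, we can write $b\nu+t=hp$ with $h\in\Z$. The bounds $0\le\nu<Np$ and $0<t\le p$ give $1\le h\le Nb$. Using $p=(t+b\theta)(t-b\theta)$, we obtain
\[
\tau_\pp=\frac{hp-(t+b\theta)}{bp}=\frac hb-\frac1{b(t-b\theta)} .
\]
Now $t-b\theta\equiv-2b\theta\pmod\pp$, and $2b\theta$ is a $\pp$-unit. Hence
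\[
\tau_\pp\equiv\frac hb+\frac1{2b^2\theta}=\tau_{b,h}\pmod\pp.\qedhere
\]
\end{proof}

\subsection{Counting primes in a thin rectangle}
The number $t$ appears in $\tau_{b,h}$ only through the bounded parameter $h$. If $b$ is much smaller than $t$, there are therefore many more primes than values $\tau_{b,h}$.

\begin{proof}[Proof of Theorem~\ref{thm:digits}]
In this proof, all implied constants, and the meaning of `large', are effective in terms of $\beta$, $N$, $F$, $\kappa_1$, and $\kappa_2$. Choose rationals $\eta_1,\eta_2$ with $\sqrt{\kappa_1}<\eta_1<\eta_2<\sqrt{\kappa_2}$, and put
\[
Y:=\frac{\sqrt n}{\log^2n},\qquad \Omega:=[\eta_1\sqrt n,\eta_2\sqrt n]\times[1,Y].
\]
Let $\mathcal P$ be the set of $(t,b)\in\Omega$ such that $t+b\theta$ is a prime element congruent to $1$ modulo $2N\OO$. The area of $\Omega$ has order $n/\log^2n$, which dominates the error term in Theorem~\ref{thm:mitsui}. Thus, for large $n$,
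\begin{equation}\label{eq:many}
\#\mathcal P\gg\frac n{\log^3n}.
\end{equation}

Let $n$ be large and $(t,b)\in\mathcal P$. The congruence shows that $t$ and $b$ are integers and that $p:=t^2-\beta b^2\equiv1\pmod N$. The shape of $\Omega$ gives $\kappa_1n<p<\kappa_2n$ and $t\le p$. The norm of a prime element is, up to sign, a prime or the square of an inert prime $q$. In the second case $q$ would divide $2b$, which is impossible because $0<2b<\sqrt{\kappa_1n}<q$. So $p$ is prime and $\pp=(t+b\theta)$ is admissible. Lemma~\ref{lem:digit} attaches to $(t,b)$ an integer $h\le Nb$.

Call $(t,b)$ \emph{bad} if $v_\pp(F(n,\tau_\pp))>0$. Let $\delta$ be the degree of $F$ in $T$, and put
\[
\gamma_{b,h}:=(2\beta b^2)^\delta\,F(n,\tau_{b,h})\in\Z[\theta].
\]
If $(t,b)$ is bad then $\gamma_{b,h}\in\pp$, and so $p$ divides $\Nm(\gamma_{b,h})$.

For large $n$ the polynomial $F(n,T)$ is non-zero. Hence $\gamma_{b,h}=0$ for at most $\delta$ pairs $(b,h)$, and these account for $O(\sqrt n)$ elements of $\mathcal P$. For any other pair with $b\le Y$ and $h\le Nb$ we have $0<|\Nm(\gamma_{b,h})|\le n^C$, with $C$ an effective constant. This norm has at most $2C$ prime factors larger than $\sqrt n$. Since $p$ and $b$ determine $t$, the pair $(b,h)$ accounts for at most $2C$ bad elements of $\mathcal P$. The number of bad elements is therefore at most
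\[
2CNY^2+O(\sqrt n)\ll\frac n{\log^4n}.
\]
By~\eqref{eq:many}, some element of $\mathcal P$ is not bad once $n$ is large.
\end{proof}

\section{Decidability: generalised harmonic sums}\label{sec:harmonic}

We first treat summands whose only pole is at zero. Here we can allow geometric factors, and the threshold turns out to be polynomial. In this section only, a letter is a pair $(\lambda,s)$ with $\lambda\in\Q\setminus\{0\}$ and $s\ge1$ an integer. The \emph{generalised harmonic sum}~\cite{MUW02} of a word $w=(\lambda_1,s_1)\cdots(\lambda_d,s_d)$ is
\[
S_w(n):=\sum_{n\ge k_1>\dots>k_d\ge1}\frac{\lambda_1^{k_1}\cdots\lambda_d^{k_d}}{k_1^{s_1}\cdots k_d^{s_d}},\qquad S_\varepsilon(n):=1.
\]
As before, $|w|=s_1+\dots+s_d$. We consider sequences
\begin{equation}\label{eq:harmonic}
u_n=\sum_{w\in\mathcal W}c_w(n)S_w(n),\qquad c_w\in\Z[x],
\end{equation}
where $\mathcal W$ is finite and, without loss of generality, contains $\varepsilon$. In the input, the exponents $s_i$ are written in unary, polynomials are lists of all their coefficients, and all other numbers are written in binary. Let $L\ge2$ be the length of the input.

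\begin{lemma}\label{lem:fermat}
Let $p$ be a prime such that $n<p^2$ and every $\lambda_i$ in $w$ is $p$-integral. Then $p^{|w|}S_w(n)\equiv S_w(\lfloor n/p\rfloor)\pmod p$.
\end{lemma}

\begin{proof}
Every index $k_i\le n$ has $v_p(k_i)\le1$. After multiplication by $p^{|w|}$, a term of $S_w(n)$ is therefore $p$-integral, and it vanishes modulo $p$ unless each $k_i$ is a multiple $pj_i$ of $p$. In that case $\lambda_i^{pj_i}\equiv\lambda_i^{j_i}$ by Fermat's little theorem.
\end{proof}

To use this congruence we need a small argument at which a given combination of the $S_w$ is non-zero. Let $W$ be the largest weight in $\mathcal W$, let $m$ be the sum of the numbers $1+\operatorname{length}(w)$ over $w\in\mathcal W$, and put $K:=Wm^2+m$.

\begin{lemma}\label{lem:run}
Let $\gamma_w\in\Q$ for $w\in\mathcal W$. If $\sum_w\gamma_wS_w(k)=0$ for $0\le k\le K$, then this holds for all $k\in\N$.
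\end{lemma}

\begin{proof}
For $w=\ell_1\cdots\ell_d\in\mathcal W$ and $0\le i\le d$, put $\mu_i:=\lambda_1\cdots\lambda_i$ and $y_{w,i}(k):=\mu_i^kS_{\ell_{i+1}\cdots\ell_d}(k)$. Then
\[
y_{w,i}(k+1)=\mu_i\,y_{w,i}(k)+\frac{\mu_{i+1}}{(k+1)^{s_{i+1}}}\,y_{w,i+1}(k),
\]
where the last term is absent if $i=d$. These $m$ sequences form a column vector with $\mathbf y(k+1)=A(k)\mathbf y(k)$, and the entries of $(x+1)^WA(x)$ are polynomials of degree at most $W$. Our combination equals $\mathbf g_0\,\mathbf y(k)$ for a constant row vector $\mathbf g_0$, which we may assume is non-zero.

Define $\mathbf g_{j+1}(x):=\mathbf g_j(x+1)A(x)$, so that $\mathbf g_j(k)\mathbf y(k)=\mathbf g_0\,\mathbf y(k+j)$. The entries of $\mathbf g_j$ are polynomials of degree at most $jW$ over a common denominator with no root in~$\N$. Let $\rho\le m$ be least such that $\mathbf g_\rho$ lies in the $\Q(x)$-span $\mathcal V$ of $\mathbf g_0,\dots,\mathbf g_{\rho-1}$. Then $\mathcal V$ has dimension $\rho$ and is stable under $\mathbf g(x)\mapsto\mathbf g(x+1)A(x)$.

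For $k\in\N$, let $\mathcal V_k$ be the space of values $\mathbf g(k)$ of those $\mathbf g\in\mathcal V$ that have no pole at $k$. It contains $\mathbf g_0$. Its dimension over $\Q$ is at most $\rho$, because vectors with independent values at $k$ are independent over $\Q(x)$. By stability, if $\mathcal V_k$ annihilates $\mathbf y(k)$ then $\mathcal V_{k+1}$ annihilates $\mathbf y(k+1)$.

Some $\rho\times\rho$ minor of the matrix with rows $\mathbf g_0,\dots,\mathbf g_{\rho-1}$ is non-zero, and its numerator has degree at most $Wm^2$. So there is $k_0\le Wm^2$ at which these rows are independent, and their values then span $\mathcal V_{k_0}$. They annihilate $\mathbf y(k_0)$ by hypothesis, since $k_0+\rho-1\le K$. Hence $\mathbf g_0\,\mathbf y(k)=0$ for all $k\ge k_0$.
\end{proof}

For $1\le V\le W$ and $0\le k\le K$, define the polynomial
\[
C_{V,k}(x):=\sum_{w\in\mathcal W,\ |w|=V}c_w(x)S_w(k)\in\Q[x].
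\]

\begin{theorem}\label{thm:harmonic}
There is an absolute constant $c$ such that, for every sequence~\eqref{eq:harmonic} and every $n>L^c$, one of the following holds:
\begin{enumerate}
\item[(i)] $n$ is a root of every $C_{V,k}$, and $u_n=c_\varepsilon(n)$;
\item[(ii)] $v_p(u_n)<0$ for some prime $p>n/(K+1)$.
\end{enumerate}
The sets $\{n:u_n=0\}$ and $\{n:u_n\in\Z\}$ are each finite or equal to $\N$, and can be computed in polynomial time.
\end{theorem}

\begin{proof}
Fix $n>L^c$. Suppose that $C_{V,k}(n)=0$ for some weight $V$ and all $k\le K$. Applying Lemma~\ref{lem:run} with $\gamma_w=c_w(n)\II\{|w|=V\}$ shows that the words of weight $V$ contribute zero to $u_n$. If this happens for every $V\ge1$, we are in case~(i).

Otherwise, let $V$ be the largest weight for which some $C_{V,k}(n)$ is non-zero, and fix such a $k$. We have $k\ge1$, because $S_w(0)=0$ for non-empty $w$. Since $K$ is polynomial in $L$, we may assume that $n\ge(K+1)^4$ and $n\ge x_0K$. Let $p$ be a prime in $(n/(k+1),n/k]$ that divides no denominator of a number $\lambda_i$. The words of weight greater than $V$ contribute nothing, so Lemma~\ref{lem:fermat} gives
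\[
p^Vu_n\equiv C_{V,k}(n)\pmod p .
\]
Let $P$ be the product of the numerator of $C_{V,k}(n)$ and the denominators of all the~$\lambda_i$. Then $P\neq0$ and $\log|P|\le L^{O(1)}\log n$. On the other hand, Theorem~\ref{thm:huxley}, with $x=n/k$ and $y=x/(k+1)$, shows that the primes in the interval have product at least $\exp\bigl(n/(2K(K+1))\bigr)$. If $c$ is large enough, one of them does not divide $P$. For this prime $v_p(u_n)=-V$, which is case~(ii).

The polynomials $C_{V,k}$, and the terms $u_n$ with $n\le L^c$, can be computed in polynomial time from the recurrence in the proof of Lemma~\ref{lem:run}. If every $C_{V,k}$ is the zero polynomial, then $u_n=c_\varepsilon(n)$ for all $n$. If not, the remaining integer terms occur exactly at the common roots $n>L^c$ of the $C_{V,k}$, and there $u_n=c_\varepsilon(n)$. Integer roots of polynomials can be found in polynomial time.
\end{proof}

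\begin{example}
We write $S_{s_1,\dots,s_d}$ when every $\lambda_i$ equals $1$. Consider
\[
u_n=(n-10^{100})\,S_{2,1}(n)+S_1(n)-231 .
\]
We have $S_{2,1}(1)=0$ and $S_{2,1}(2)=1/4$, so we take $k=2$. For $n\ge9$ and every prime $p\in(n/3,n/2]$,
\[
p^3u_n\equiv\tfrac14(n-10^{100})\pmod p .
\]
The product of these primes is $e^{(1/6+o(1))n}$. Once it exceeds $|n-10^{100}|$, the term $u_n$ is not an integer unless $n=10^{100}$. At that index the word of weight $3$ drops out, and any prime in $(n/2,n]$ gives $pu_n\equiv1\pmod p$. So the enormous term $u_{10^{100}}$ never has to be evaluated.
\end{example}

\section{Decidability: quadratic poles}\label{sec:quadratic}

We return to the notation of Section~\ref{sec:prelim} and state our main theorem.

\begin{theorem}\label{thm:quadratic}
Given a nested sum $\seq{u_n}$ over a quadratic field $\K$, one can compute integers $E,B\ge1$ and a rational $\kappa>0$ such that, for each residue $e$ modulo $E$, one of the following holds:
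\begin{enumerate}
\item[(i)] there is a computable $R\in\K(x)$ with $u_n=R(n)$ for all $n>B$ with $n\equiv e\pmod E$;
\item[(ii)] for every $n>B$ with $n\equiv e\pmod E$, there is a prime ideal $\pp$, above a prime $p>\kappa n$, such that $v_\pp(u_n)<0$.
\end{enumerate}
One can also determine which case holds for each $e$.
\end{theorem}

\begin{corollary}\label{cor:skolem}
For a nested sum over a quadratic field, each of the sets $\{n:u_n=0\}$ and $\{n:u_n\in\Z\}$ is an effectively computable union of a finite set and finitely many arithmetic progressions. In particular, the Skolem Problem is decidable for these sequences.
\end{corollary}

The work lies in sequences in standard form. In Sections~\ref{sub:model}--\ref{sub:primes} we fix a sequence $\seq{U_n}$ as in~\eqref{eq:standard}, with modulus $N$ and weight $W\ge1$. We first introduce rational functions that model the leading pole of $U_n$ at a prime. We then choose a range of primes in which these functions are non-zero, and finally apply Theorem~\ref{thm:digits}.

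\subsection{Model sums}\label{sub:model}
Let $\xi$ and $y\ge0$ be real numbers, and let $w=\ell_1\cdots\ell_d$ with $\ell_i=(r_i,a_i,s_i)$. Define
\begin{equation}\label{eq:model}
\Phi_w(\xi,y;T):=\sum\ \prod_{i=1}^d\frac1{(j_i+a_iT)^{s_i}}\in\Q(T),
\end{equation}
where the sum is over integers $j_i\equiv r_i\pmod N$ with
\begin{equation}\label{eq:chain}
y\ge j_1+a_1\xi>\dots>j_d+a_d\xi>0 .
\end{equation}
The sum is finite, and no pair $(j_i,a_i)$ is $(0,0)$. We put $\Phi_\varepsilon:=1$.

\begin{lemma}\label{lem:nonvanishing}
Fix real numbers $\xi$ and $y_0\ge0$ and an irrational real number $T_0$. Put $\phi_w(m):=\Phi_w(\xi,y_0+mN;T_0)$ for $m\in\N$. Let $g=(g_w)$ be a non-zero family in $\R(x)$, indexed by words and with finite support. Then
\[
g[m]:=\sum_wg_w(m)\phi_w(m)
\]
is non-zero and of constant sign for all sufficiently large $m$.
\end{lemma}

\begin{proof}
Split each chain~\eqref{eq:chain} into the part above $y_0+mN$ and the rest. This gives
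\[
\phi_w(m+1)=\sum_{w=w'w''}q_{w'}(m)\,\phi_{w''}(m),
\]
where $q_{w'}(m)$ is the sum over chains for $w'$ in the interval $(y_0+mN,\,y_0+(m+1)N]$. These chains arise from those for $m=0$ by adding $mN$ to every $j_i$, so $q_{w'}$ is a rational function of $m$. We have $q_\varepsilon=1$. For a single letter $\ell=(r,a,s)$,
\[
q_\ell(x)=(Nx+j_\ell+aT_0)^{-s}\qquad\text{for some integer }j_\ell\equiv r\pmod N .
\]
Define a family $\partial g$ by
\[
(\partial g)_{w''}(x):=\sum_{w'}g_{w'w''}(x+1)\,q_{w'}(x)-g_{w''}(x).
\]
Then $(\partial g)[m]=g[m+1]-g[m]$ for large $m$.

Let $d$ be the greatest length of a word in the support of $g$. We use induction on $d$ and, for given $d$, on the number of words of length $d$ in the support. If $d=0$ then $g[m]$ is a non-zero rational function of $m$, and the claim is clear. Suppose that $d\ge1$. After dividing $g$ by a rational function, we may assume that $g_{w_0}=1$ for some word $w_0$ of length $d$. For $w$ of length at least $d$ we have $(\partial g)_w=g_w(x+1)-g_w(x)$. This vanishes for $w=w_0$ and for $w$ outside the support of $g$. So the induction hypothesis applies to $\partial g$, provided that $\partial g\neq0$. It shows that $g[m]$ is eventually strictly monotone, and the claim follows.

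It remains to exclude $\partial g=0$. In that case $g_w$ is constant for each $w$ of length~$d$. Write $w_0=\ell_0w''$. The equation $(\partial g)_{w''}=0$ reads
\begin{equation}\label{eq:telescoping}
g_{w''}(x+1)-g_{w''}(x)=-\sum_\ell g_{\ell w''}\,q_\ell(x).
\end{equation}
Fix $s\ge1$ and a coset of $\Z$ in $\mathbb C$. In the partial fraction expansion of the left-hand side, the coefficients of $(x-\alpha)^{-s}$ sum to zero as $\alpha$ runs over the coset. On the right, $q_\ell$ is a single partial fraction, of order $s$, with its pole at $-(j_\ell+aT_0)/N$. Since $T_0$ is irrational, the coset of this pole determines $a$ and $r$. Hence every constant $g_{\ell w''}$ is zero, which contradicts $g_{\ell_0w''}=1$.
\end{proof}

The lemma does not say how large $m$ must be. We use it only to show that a search terminates.

\subsection{Choosing the range of primes}\label{sub:range}
Let $A\ge1$ be an integer with $|a|\le A$ for every letter $(r,a,s)$ that occurs in $\mathcal W$. For $w\in\mathcal W$ and $m\in\N$, the function $\Phi_w(\xi,y_0+mN;T)$ depends on $(\xi,y_0)$ only through the signs of the numbers
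\[
j+a\xi\quad\text{and}\quad j+a\xi+y_0\qquad(j,a\in\Z,\ |a|\le2A).
\]
Only finitely many of these signs vary on the square $[0,N)^2$. They partition the square into finitely many \emph{cells}, which do not depend on $m$. Each cell is defined by rational linear equations and inequalities, so we can compute a rational point in it. For a cell $\sigma$ and any $(\xi,y_0)\in\sigma$, put
\[
G_{\sigma,m}(X,T):=\sum_{w\in\mathcal W,\ |w|=W}c_w(X)\,\Phi_w(\xi,y_0+mN;T).
\]

\begin{lemma}\label{lem:range}
One can compute $m\ge1$ such that $G_{\sigma,m}\neq0$ for every cell $\sigma$.
\end{lemma}

\begin{proof}
Choose an integer $X_0$ such that the numbers $c_w(X_0)$ with $|w|=W$ are not all zero. Then their real parts, or their imaginary parts, form a non-zero family. For any irrational real $T_0$ and each cell $\sigma$, Lemma~\ref{lem:nonvanishing} shows that $G_{\sigma,m}(X_0,T_0)\neq0$ for all large $m$. As there are finitely many cells, a suitable $m$ exists. The rational functions $G_{\sigma,m}$ are computable, so we find one by trying $m=1,2,\dots$ in turn.
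\end{proof}

Fix this $m$. Let $\Lambda(T)$ be the product of $j+aT$ over all integer pairs $(j,a)\neq(0,0)$ with $|a|\le A$ and $|j|\le(m+1+A)N$. These include all pairs that occur in the sums defining $G_{\sigma,m}$. Hence $\Lambda^WG_{\sigma,m}$ lies in $\Z[\theta][X,T]$, and so does the non-zero polynomial
\begin{equation}\label{eq:F}
F(X,T):=\Lambda(T)\prod_\sigma\bigl(\Lambda(T)^W\,G_{\sigma,m}(X,T)\bigr).
\end{equation}

\subsection{Primes in the denominator of \texorpdfstring{$U_n$}{Un}}\label{sub:primes}

\begin{proposition}\label{prop:pole}
One can compute $B$ such that, for every $n>B$, there is a prime ideal $\pp$ of prime norm $p>n/((m+1)N)$ with $v_\pp(U_n)=-W$.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:digits} to the polynomial~\eqref{eq:F}, with $\kappa_1=1/((m+1)N)$ and $\kappa_2=1/(mN)$. For each $n>B$ we obtain an admissible $\pp$ such that
\[
mN<n/p<(m+1)N
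\]
and $F(n,\tau)$ is a $\pp$-unit, where $\tau:=\tau_\pp$. The factors of $F(n,\tau)$ displayed in~\eqref{eq:F} are $\pp$-integral, so each is a $\pp$-unit. It follows that every factor $j+a\tau$ of $\Lambda(\tau)$ is a $\pp$-unit, and so is every $G_{\sigma,m}(n,\tau)$.

Let $\nu$ be as in~\eqref{eq:nu} and put $\xi:=\nu/p\in[0,N)$. Consider a letter $\ell=(r,a,s)$ that occurs in $\mathcal W$ and an index $1\le k\le n$. If $k\not\equiv a\nu\pmod p$, then $k-a\theta$ is a $\pp$-unit and $p^sf_\ell(k)\equiv0\pmod\pp$. Otherwise $k=a\nu+jp$ for some integer $j$, and
\[
k-a\theta=p\,(j+a\tau),\qquad k/p=j+a\xi,\qquad k\equiv j\pmod N .
\]
The last relation uses $N\mid\nu$ and $p\equiv1\pmod N$. Since $0<k/p<(m+1)N$, the number $j+a\tau$ is a factor of $\Lambda(\tau)$. Thus
\[
p^sf_\ell(k)=\frac{\II\{j\equiv r\bmod N\}}{(j+a\tau)^s}
\]
is $\pp$-integral.

Consequently, for $w\in\mathcal W$, a term of $p^{|w|}Z_w(n)$ vanishes modulo $\pp$ unless every index has the form $k_i=a_i\nu+j_ip$. For such indices, the condition $n\ge k_1>\dots>k_d\ge1$ is exactly~\eqref{eq:chain} with $y=n/p$. Hence
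\begin{equation}\label{eq:congruence}
p^{|w|}Z_w(n)\equiv\Phi_w(\xi,n/p;\tau)\pmod\pp .
\end{equation}
Let $\sigma$ be the cell that contains $(\xi,\,n/p-mN)$. Words of weight less than $W$ do not contribute to $p^WU_n$ modulo $\pp$, and so
\[
p^WU_n\equiv G_{\sigma,m}(n,\tau)\pmod\pp .
\]
The right-hand side is a $\pp$-unit and $v_\pp(p)=1$. Therefore $v_\pp(U_n)=-W$.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
Apply Proposition~\ref{prop:standard} and fix a residue $e$ modulo $E$, so that $c(Dn)u_n=U_{Dn}$ for all large $n\equiv e\pmod E$. If $\seq{U_n}$ has weight $0$ then it is a polynomial in $n$, and case~(i) holds beyond the roots of $c(Dx)$. Otherwise Proposition~\ref{prop:pole} gives, for every $n$ beyond a computable bound, a prime ideal $\pp$ of norm $p>Dn/((m+1)N)$ with $v_\pp(U_{Dn})<0$. As $c(Dn)$ is an algebraic integer, we get $v_\pp(u_n)<0$, which is case~(ii). Finally, take the largest threshold and the smallest constant $\kappa$ over all residues.
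\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:skolem}]
The terms with $n\le B$ are checked directly. In case~(ii), no later term in the residue class is an integer. In case~(i), either $R=0$ or its finitely many roots can be computed. To find where $R$ takes integer values, write $R=R_1+R_2\theta$ with $R_1,R_2\in\Q(x)$. If $R_2\neq0$, only its roots need to be checked. Otherwise write $R_1=P/q+R_0$, where $P\in\Z[x]$, $q$ is a positive integer, and $R_0$ vanishes at infinity. If $R_0=0$, the condition $R(n)\in\Z$ depends only on $n$ modulo~$q$. If $R_0\neq0$, it fails as soon as $0<|R_0(n)|<1/q$.
\end{proof}

\begin{example}
Let $u_n$ be the third sum in~\eqref{eq:examples}. Take $\theta=\iu$ and $N=1$, and write $\ell_a:=(0,a,1)$. Partial fractions give the standard form
\[
2\iu\,u_n=Z_{\ell_1\ell_0}(n)-Z_{\ell_{-1}\ell_0}(n),
\]
of weight $2$. We follow the computation in Proposition~\ref{prop:pole} for $n=70$ and $p=37=6^2+1^2$. Here $\pp=(6+\iu)$ and $\nu=31$, so $b=h=1$ in Lemma~\ref{lem:digit} and
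\[
\tau\equiv\tau_{1,1}=1-\iu/2\pmod\pp .
\]
The indices $k\le70$ of the form $a\nu+jp$ are $37$ for $a=0$; $31$ and $68$ for $a=1$; and $6$ and $43$ for $a=-1$. The corresponding numbers $j+a\tau$ are $1$; $\tau$ and $1+\tau$; and $1-\tau$ and $2-\tau$. All are $\pp$-units. The inner index must be $37$, so the outer index is $68$ or $43$, and~\eqref{eq:congruence} gives
\[
2\iu\,p^2u_{70}\equiv\frac1{1+\tau}-\frac1{2-\tau}=\frac{1-2\tau}{(1+\tau)(2-\tau)}\pmod\pp .
\]
The two poles would cancel if $\pp$ divided $1-2\tau_{1,1}=-1+\iu$, which has norm $2$. It does not, so $v_{37}(u_{70})=-2$. As a check, $43^2+1=37\cdot50$ and $68^2+1=37\cdot125$, whence $37^2u_{70}\equiv1/50+1/125=7/250\not\equiv0\pmod{37}$.

Every odd prime of the form $t^2+1$ has this same value $\tau_{1,1}$. It is not known that there are infinitely many such primes, and this is why Theorem~\ref{thm:digits} lets $b$ grow.
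\end{example}

\section{Discussion}\label{sec:discussion}

The clearest next step is to allow poles in an arbitrary number field. What our approach lacks is a version of Theorem~\ref{thm:digits} for the second digits of several algebraic numbers at once. Already for two quadratic fields the count in Section~\ref{sec:digits} fails, since the pairs of values $\tau_{b,h}$ outnumber the available primes.

A second direction is to allow geometric factors outside the summation signs. The resulting class contains all C-finite sequences, and so inherits their Skolem Problem. One case follows from our results. In case~(ii) of Theorem~\ref{thm:quadratic}, the prime $p$ eventually exceeds any fixed integer $q$. On such a residue class we can therefore decide whether $u_n=z_n$ for some $n$, where $\seq{z_n}$ is any computable sequence in $\Z[1/q]$, for example any rational C-finite sequence.

Finally, our method says nothing about the sign of a term. Deciding whether a nested sum is eventually positive would decide whether a given rational combination of multiple zeta values is zero, and this remains open.

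\begin{thebibliography}{99}

\bibitem{ABS11}
J.~Ablinger, J.~Bl\"umlein, and C.~Schneider.
Harmonic sums and polylogarithms generated by cyclotomic polynomials.
\emph{J. Math. Phys.}, 52:102301, 2011.

\bibitem{AS18}
J.~Ablinger and C.~Schneider.
Algebraic independence of sequences generated by (cyclotomic) harmonic sums.
\emph{Ann. Comb.}, 22:213--244, 2018.

\bibitem{AP94}
S.~A. Abramov and M.~Petkov\v{s}ek.
D'Alembertian solutions of linear differential and difference equations.
In \emph{Proceedings of ISSAC}, pages 169--174, 1994.

\bibitem{BBY12}
J.~P. Bell, S.~N. Burris, and K.~Yeats.
On the set of zero coefficients of a function satisfying a linear differential equation.
\emph{Math. Proc. Cambridge Philos. Soc.}, 153:235--247, 2012.

\bibitem{BLNOPW22}
Y.~Bilu, F.~Luca, J.~Nieuwveld, J.~Ouaknine, D.~Purser, and J.~Worrell.
Skolem meets Schanuel.
In \emph{Proceedings of MFCS}, 2022. arXiv:2204.13417.

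\bibitem{Boyd94}
D.~W. Boyd.
A $p$-adic study of the partial sums of the harmonic series.
\emph{Experiment. Math.}, 3:287--302, 1994.

\bibitem{BCSW24}
A.~Buna-Marginean, V.~Cheval, M.~Shirmohammadi, and J.~Worrell.
On learning polynomial recursive programs.
\emph{Proc. ACM Program. Lang.}, 8(POPL), 2024.

\bibitem{CS12}
S.~Chen and M.~F. Singer.
Residues and telescopers for bivariate rational functions.
\emph{Adv. in Appl. Math.}, 49:111--133, 2012.

\bibitem{CT12}
Y.-G. Chen and M.~Tang.
On the elementary symmetric functions of $1,1/2,\dots,1/n$.
\emph{Amer. Math. Monthly}, 119:862--867, 2012.

\bibitem{DFI95}
W.~Duke, J.~B. Friedlander, and H.~Iwaniec.
Equidistribution of roots of a quadratic congruence to prime moduli.
\emph{Ann. of Math.}, 141:423--441, 1995.

\bibitem{EN46}
P.~Erd\H{o}s and I.~Niven.
Some properties of partial sums of the harmonic series.
\emph{Bull. Amer. Math. Soc.}, 52:248--251, 1946.

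\bibitem{Hag26}
F.~Hagihara.
Positivity proofs for third-order holonomic sequences via differences scaled by rational functions.
arXiv:2611.10920, 2026.

\bibitem{Hec20}
E.~Hecke.
Eine neue Art von Zetafunktionen und ihre Beziehungen zur Verteilung der Primzahlen, II.
\emph{Math. Z.}, 6:11--51, 1920.

\bibitem{HHT17}
Kh.~Hessami~Pilehrood, T.~Hessami~Pilehrood, and R.~Tauraso.
Multiple harmonic sums and multiple harmonic star sums are (nearly) never integers.
\emph{Integers}, 17:A10, 2017.

\bibitem{Hoo63}
C.~Hooley.
On the number of divisors of quadratic polynomials.
\emph{Acta Math.}, 110:97--114, 1963.

\bibitem{Hux72}
M.~N. Huxley.
On the difference between consecutive primes.
\emph{Invent. Math.}, 15:164--170, 1972.

\bibitem{Kai22}
W.~Kai.
Notes on Mitsui's prime number theorem with Siegel zeros.
arXiv:2209.11816, 2022.

\bibitem{Karr81}
M.~Karr.
Summation in finite terms.
\emph{J. ACM}, 28:305--350, 1981.

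\bibitem{KNSW23}
G.~Kenison, K.~Nosan, M.~Shirmohammadi, and J.~Worrell.
The membership problem for hypergeometric sequences with quadratic parameters.
In \emph{Proceedings of ISSAC}, 2023.

\bibitem{LOW26}
F.~Luca, J.~Ouaknine, and J.~Worrell.
Conjectural decidability of the Skolem problem.
arXiv:2607.15510, 2026.

\bibitem{MST84}
M.~Mignotte, T.~N. Shorey, and R.~Tijdeman.
The distance between terms of an algebraic recurrence sequence.
\emph{J. Reine Angew. Math.}, 349:63--76, 1984.

\bibitem{Mit56}
T.~Mitsui.
Generalized prime number theorem.
\emph{Jap. J. Math.}, 26:1--42, 1956.

\bibitem{MUW02}
S.~Moch, P.~Uwer, and S.~Weinzierl.
Nested sums, expansion of transcendental functions, and multiscale multiloop integrals.
\emph{J. Math. Phys.}, 43:3363--3386, 2002.

\bibitem{NOW21}
E.~Neumann, J.~Ouaknine, and J.~Worrell.
Decision problems for second-order holonomic recurrences.
In \emph{Proceedings of ICALP}, pages 99:1--99:20, 2021.

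\bibitem{NPSW22}
K.~Nosan, A.~Pouly, M.~Shirmohammadi, and J.~Worrell.
The membership problem for hypergeometric sequences with rational parameters.
In \emph{Proceedings of ISSAC}, pages 381--389, 2022.

\bibitem{Sch13}
C.~Schneider.
Simplifying multiple sums in difference fields.
In \emph{Computer Algebra in Quantum Field Theory}. Springer, 2013. arXiv:1304.4134.

\bibitem{Sta80}
R.~P. Stanley.
Differentiably finite power series.
\emph{European J. Combin.}, 1:175--188, 1980.

\bibitem{The15}
L.~Theisinger.
Bemerkung \"uber die harmonische Reihe.
\emph{Monatsh. Math. Phys.}, 26:132--134, 1915.

\bibitem{Ver85}
N.~K. Vereshchagin.
Occurrence of zero in a linear recursive sequence.
\emph{Math. Notes}, 38:609--615, 1985.

\end{thebibliography}

\appendix

\section{Proofs for Section~\ref{sec:prelim}}\label{app:standard}

Fix a modulus $N$. In this appendix we identify sequences that agree from some index on. Each identity below holds from a computable index. Let $\mathcal Q$ be the ring of sequences that agree, on each residue class modulo $N$, with a function in $\K(x)$ whose poles lie in $\Z[\theta]$. This ring is closed under shifts. Let $\mathcal M$ be the $\mathcal Q$-module spanned by the sequences $Z_w$, and write $\Delta y(n):=y(n+1)-y(n)$. By definition,
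\begin{equation}\label{eq:delta}
\Delta Z_{\ell w}(n)=f_\ell(n+1)\,Z_w(n).
\end{equation}

\begin{lemma}\label{lem:closure}
The module $\mathcal M$ is effectively closed under partial sums and products.
\end{lemma}

\begin{proof}
We first show that every $q\in\mathcal Q$ can be written as
\begin{equation}\label{eq:reduce}
q(n)=\Delta q^*(n)+\sum_\ell\gamma_\ell\,f_\ell(n+1),
\end{equation}
with $q^*\in\mathcal Q$ and finitely many $\gamma_\ell\in\K$. By partial fractions, it suffices to treat the sequences $\II\{n\equiv r\bmod N\}\,n^j$ and $f_\ell(n+j)$, where $j\in\N$ and $j\in\Z$ respectively. The partial sums of the former are polynomial on each residue class. The latter differs from $f_\ell(n+1)$ by an element of $\Delta\mathcal Q$, by telescoping. This proves~\eqref{eq:reduce}.

Combining~\eqref{eq:delta} and~\eqref{eq:reduce} with the product rule gives
\[
qZ_w=\Delta\Bigl(q^*Z_w+\sum_\ell\gamma_\ell Z_{\ell w}\Bigr)-q^*(n+1)\,\Delta Z_w .
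\]
The last term is zero if $w$ is empty. Otherwise, by~\eqref{eq:delta}, it is a $\mathcal Q$-multiple of $Z_{w'}$ for a shorter word $w'$. Induction on length shows that $\mathcal M\subseteq\Delta\mathcal M$. Hence any sequence $y$ with $\Delta y\in\mathcal M$ differs from an element of $\mathcal M$ by a constant, which is found by evaluating at one large index. So $y\in\mathcal M$, and $\mathcal M$ is closed under partial sums.

For products, let $w$ and $w'$ be non-empty. We have
\[
\Delta(Z_wZ_{w'})=(\Delta Z_w)Z_{w'}+Z_w\,\Delta Z_{w'}+(\Delta Z_w)(\Delta Z_{w'}).
\]
By~\eqref{eq:delta} and induction on the total length of $w$ and $w'$, the right-hand side lies in $\mathcal M$. Therefore $Z_wZ_{w'}\in\mathcal M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:standard}]
Choose $D\ge1$ such that $D\alpha\in\Z[\theta]$ for every pole $\alpha$ in the expression for $\seq{u_n}$. Let $E$ be a common period of the periodic sequences in that expression, and put $N:=DE$. For any sequence $y$, define $\tilde y(n):=y(n/D)$ if $D\mid n$, and $\tilde y(n):=0$ otherwise.

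If $y$ is one of the sequences of type (N1) or (N2) in the expression, then $\tilde y\in\mathcal Q$. The map $y\mapsto\tilde y$ respects sums and products. If $z(n)=\sum_{k<n}y(k)$, then
\[
\tilde z(n)=\II\{D\mid n\}\sum_{k<n}\tilde y(k).
\]
By Lemma~\ref{lem:closure} and induction on the expression, we can therefore compute $q_w\in\mathcal Q$ such that, from a computable index on,
\[
u_n=\tilde u(Dn)=\sum_wq_w(Dn)\,Z_w(Dn).
\]
When $n\equiv e\pmod E$, the number $Dn$ lies in a single residue class modulo $N$, on which each $q_w$ is a rational function. Multiplying by a common denominator $c\in\Z[\theta][x]$ and discarding the zero coefficients gives the required standard form.
\end{proof}

\end{document}
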